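\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\Har}{\operatorname{Har}_+(\D)}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lra}{\Longrightarrow}

\title[Ideals in the Nevanlinna class]{Ideals in the Nevanlinna class with any number of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every $m$, when $m$ functions in the Nevanlinna class $N$ generate the ideal of all functions they dominate. In the absence of common zeros this happens exactly when their ideal is a product of $m-1$ finitely generated ideals, each containing a Nevanlinna interpolating Blaschke product. We also give a pointwise test. The case $m=2$ is due to Hartmann, Massaneda and Nicolau. We answer their two open questions as well: the stable rank of $N$ is $2$, and Wolff's $f^2$ problem has a positive solution in $N$.
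\end{abstract}

\maketitle

\section{Introduction}

This paper decides when membership in a finitely generated ideal of the Nevanlinna class is a matter of size alone.

We start with the model case of the algebra $H^\infty$ of the unit disk $\D$. For a holomorphic $F=(f_1,\dots,f_m)$ let $|F|$ be the Euclidean norm, and put
\[
D_kF(z)=\sum_{j=0}^k(1-|z|^2)^j|F^{(j)}(z)|.
\]
If $F$ is bounded, the ideal $I_{H^\infty}(F)$ generated by the $f_i$ lies in the ideal $J_{H^\infty}(F)$ of functions dominated by a multiple of $|F|$. Tolokonnikov showed that either ideal contains an interpolating Blaschke product precisely when $\inf D_1F>0$ \cite{Tol83}, and that $I_{H^\infty}(F)$ contains a finite product of these precisely when $\inf D_kF>0$ for some $k$ \cite{Tol88}. For two generators without common factor, Gorkin, Mortini and Nicolau \cite{GMN} proved that the first condition is equivalent to $I_{H^\infty}(F)=J_{H^\infty}(F)$. Generating sets for a class of ideals $J_{H^\infty}(F)$ were found by Mortini \cite{Mo12}.

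Let $\Har$ be the cone of positive harmonic functions on $\D$. The \emph{Nevanlinna class} $N$ is the algebra of holomorphic $f$ such that $|f|\le e^H$ for some $H\in\Har$. For $F\in N^m$ let $I(F)$ be the ideal generated by the $f_i$, and let
\[
J(F)=\{g\in N:\ |g|\le e^H|F|\text{ for some }H\in\Har\}.
\]
Mortini's corona theorem \cite{Mo89} says that $I(F)=N$ if and only if $|F|\ge e^{-H}$ for some $H\in\Har$.

Write $b_a(z)=(z-a)/(1-\bar az)$, $\rho(z,a)=|b_a(z)|$ and $D(a,r)=\{z:\rho(z,a)<r\}$. A Blaschke product $B$ with simple zeros $\Lambda$ (possibly finite or empty) is a \emph{Nevanlinna interpolating Blaschke product}, or NIBP, if $|(B/b_\lambda)(\lambda)|\ge e^{-H(\lambda)}$ on $\Lambda$ for some $H\in\Har$. In that case any values $w_\lambda$ such that $\log_+|w_\lambda|$ has a positive harmonic majorant are interpolated by a function in $N$ \cite{HMNT}. Moreover, by \cite[Theorem 1.2]{HMN}, for some $H\in\Har$,
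\begin{equation}\label{vas}
|B(z)|\ge e^{-H(z)}\rho(z,\Lambda),\qquad z\in\D .
\end{equation}
Our starting point is the main theorem of \cite{HMN}.

\begin{theoremA}[Hartmann, Massaneda, Nicolau]
For $F\in N^m$, either of the ideals $I(F)$, $J(F)$ contains an NIBP if and only if $D_1F\ge e^{-H}$ for some $H\in\Har$. If $m=2$ and there are no common zeros, this is also equivalent to $I(F)=J(F)$.
\end{theoremA}

The last assertion fails for $m\ge3$ \cite[Section 4]{HMN}, and we know of no earlier description of the equality $I(F)=J(F)$ in that range; see the survey \cite{MT}. The closest later result is \cite[Theorem C]{MNT}: a single Blaschke product $B$ is a product of $k$ NIBPs if and only if $D_kB\ge e^{-H}$ for some $H\in\Har$.

Common zeros can be divided out of both ideals, so nothing is lost by excluding them in the next two theorems.

\begin{theorem}\label{order}
Let $F\in N^m$ have no common zeros and let $k\ge1$. The following are equivalent:
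\begin{itemize}
\item[(a)] $I(F)$ contains a product of $k$ NIBPs;
\item[(b)] $J(F)$ contains a product of $k$ NIBPs;
\item[(c)] $D_kF\ge e^{-H}$ on $\D$ for some $H\in\Har$;
\item[(d)] $J(F)$ can be generated by $k+1$ functions;
\item[(e)] $J(F)=I(B_1,C_1)\cdots I(B_k,C_k)$, where the $B_l$ are NIBPs and $C_l\in N$.
\end{itemize}
Conditions {\rm(a)}, {\rm(b)}, {\rm(c)} remain equivalent if common zeros are allowed.
\end{theorem}

Thus $J(F)$ is finitely generated only when (c) holds for some $k$, and the least such $k$ gives the exact number of generators. In the next statement $|x_0\wedge\dots\wedge x_n|^2$ is the Gram determinant of the vectors $x_j$.

\begin{theorem}\label{main}
Let $m\ge2$ and let $F\in N^m$ have no common zeros. The following are equivalent:
\begin{itemize}
\item[(a)] $I(F)=J(F)$;
\item[(b)] $I(F)=I(B_1,C_1)\cdots I(B_{m-1},C_{m-1})$, where the $B_l$ are NIBPs and $C_l\in N$;
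\item[(c)] there is $H\in\Har$ with the following property: whenever $1\le n\le m$, $a\in\D$ and $\eta:=D_{n-1}F(a)<e^{-H(a)}$, there are points $z_0,\dots,z_n\in D(a,\eta^{1/m^2})$ with
\[
|F(z_0)\wedge\dots\wedge F(z_n)|\ge e^{-H(a)}|F(z_0)|\cdots|F(z_n)|.
\]
\end{itemize}
\end{theorem}

For $n=m$ the exterior product vanishes, so this case of (c) says that $D_{m-1}F\ge e^{-H}$. The number $m-1$ is optimal. The ideals $I(B,C)$ in (b) are exactly the finitely generated ideals containing an NIBP: if $B\in I(G)$, choose $C$ equal to $|G|$ on the zeros of $B$, and interpolation gives $I(G)=I(B,C)$. So for $m=2$ we recover Theorem A.

These statements are modelled on Zariski's theory of complete ideals in two-dimensional regular local rings, where such ideals factor and one of order $k$ needs $k+1$ generators \cite[Chapter 14]{HS}. No result of that theory is used. Our lower bound for the number of generators also works in $H^\infty$. The normalization below can always be reached by removing a common factor.

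\begin{theorem}\label{hinf}
Let $f_1,\dots,f_m\in H^\infty$, $m\ge2$, have no common inner factor, and let $|F|$ be essentially bounded below on $\partial\D$. If $I_{H^\infty}(F)=J_{H^\infty}(F)$, then $\inf_\D D_{m-1}F>0$.
\end{theorem}

The same methods settle the two problems posed in \cite[Section 5]{HMN}. There the stable rank of $N$ is shown to be at least $2$, and it is asked whether equality holds.

\begin{theorem}\label{rank}
The stable rank of $N$ is $2$.
\end{theorem}

The second problem asks whether $|g|\le e^H|F|^p$ implies $g\in I(F)$ when $p=2$. This is true for $p>2$ and false for $p<2$. In $H^\infty$ the answer for $p=2$ is negative, by a theorem of Treil \cite{Tr}. In $N$ it is positive, and the exact margin can be found.

\begin{theorem}\label{square}
Let $\psi:[0,\infty)\to[0,\infty)$ be nondecreasing. The condition
\begin{equation}\label{psi}
|g|\le e^H|F|^2\exp\psi\bigl(\log_+(1/|F|)\bigr)\quad\text{for some }H\in\Har,
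\end{equation}
imposed where $F\neq0$, implies $g\in I(F)$ for all $m$, all nonzero $F\in N^m$ and all $g\in N$ if and only if $\psi(s)=O(\sqrt s)$ as $s\to\infty$.
\end{theorem}

Section 2 reduces ideal membership to a local question. Section 3 proves Theorem \ref{order} except for (d)$\Lra$(c), which is proved in Section 4 together with Theorem \ref{hinf}. Section 5 contains the proof of Theorem \ref{main}, and Section 6 those of Theorems \ref{rank} and \ref{square}.

As for notation, $H,H_0,H_1,\dots$ always belong to $\Har$. We write $u\preceq v$ if $u\le e^Hv$ for some $H$ independent of the points, radii and subdomains under consideration, and $u\approx v$ if $u\preceq v\preceq u$. The symbols $\lesssim$, $\asymp$ refer to constants depending only on $m$ and $k$. We put $F\cdot G=\sum f_ig_i$ and $E_H=e^{H+i\tilde H}$, where $\tilde H$ is a harmonic conjugate of $H$. Zeros are counted with multiplicity.

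\section{Localization in the Nevanlinna class}

By Harnack's inequality, on a subset of $D(a,1/2)$ it does not matter at which point the majorant in $\preceq$ is evaluated. We call $\zeta=b_a(z)$ the \emph{local coordinate} at $a$, and denote by $[f]_j(a)$ the $j$-th Taylor coefficient of $f$ in this coordinate. By the chain rule, $D_kF(a)\asymp\sum_{j\le k}|[F]_j(a)|$. If $|f|\preceq1$ on $D(a,\tau)$ and $\tau\succeq1$, Cauchy's estimates give $|[f]_j(a)|\preceq1$ for each fixed $j$, and $|f(z)-f(w)|\preceq\rho(z,w)$ on $D(a,\tau/2)$. Recall also that a quotient of two functions in $N$ belongs to $N$ as soon as it is holomorphic.

For a Blaschke sequence $\Lambda$, the harmonic function $H_\Lambda(z)=\sum_\lambda(1-|\lambda|^2)\operatorname{Re}\frac{1+\bar\lambda z}{1-\bar\lambda z}$ satisfies
\begin{equation}\label{HL}
\sum_\lambda\bigl(1-\rho(z,\lambda)^2\bigr)\le H_\Lambda(z),\qquad
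\sum_\lambda\frac{(1-|\lambda|^2)^2}{|1-\bar\lambda z|^2}\le H_\Lambda(z).
\end{equation}
The first lemma is a variant of \cite[Proposition 4.1]{HMNT}.

\begin{lemma}\label{circles}
Let $f\in N\setminus\{0\}$ have zeros $\Lambda$, of which $n(a)$ lie in $D(a,3/4)$. Then $n(a)\le3H_\Lambda(a)$ and
\[
|f(z)|\succeq\prod_{\lambda\in\Lambda\cap D(a,3/4)}\rho(z,\lambda),\qquad z\in D(a,1/2).
\]
Moreover, for every $a$ there is $t\in[1/16,1/8]$ such that $|f|\succeq1$ on $\partial D(a,t)$.
\end{lemma}

\begin{proof}
We may assume that $f$ is a Blaschke product. The first two claims follow from \eqref{HL}, since $\log(1/x)\lesssim1-x^2$ for $1/4\le x\le1$. On $\partial D(a,t)$ we have $\rho(z,\lambda)\ge|t-\rho(a,\lambda)|$. The mean over $t\in[1/16,1/8]$ of $\sum_{\lambda\in D(a,3/4)}\log(1/|t-\rho(a,\lambda)|)$ is $\lesssim n(a)$, which gives the last claim.
\end{proof}

Hence, for $H$ large enough, every component $W$ of $\Omega=\{|f|<e^{-H}\}$ satisfies $W\subset D(a,1/8)$ for all $a\in W$. We then call these components the \emph{cells} of $f$ at level $H$. We have $|f|=e^{-H}$ on $\partial W$, so each cell contains a zero of $f$ by the minimum principle. Cells of $f$ are also cells of every power of $f$.

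\begin{lemma}\label{glue}
Let $\Omega$ be the union of the cells of $f$ at level $H$. For every $H_1$ there is $H_2$ such that, for each holomorphic $\varphi$ on $\Omega$ with $|\varphi|\le e^{H_1}$, some $g\in N$ satisfies
\[
|g-\varphi\one_\Omega|\le e^{H_2}|f|\quad\text{on }\D.
\]
\end{lemma}

\begin{proof}
Let $b=fE_H$, so that $\Omega=\{|b|<1\}$. Let $\chi=\theta(|b|^2)$, where $0\le\theta\le1$ is smooth and equals $1$ on $[0,1/4]$ and $0$ on $[1/2,\infty)$. The function $G=\varphi\,\bar\partial\chi/b=\varphi\,\theta'(|b|^2)\overline{b'}$ is smooth and supported in $\Omega$. It satisfies $(1-|w|^2)|G(w)|\le e^{H_3(w)}$, with $H_3$ independent of $\varphi$. Put
\[
u(z)=\frac{E_{H_3}(z)}{\pi}\int_\Omega\frac{G(w)}{E_{H_3}(w)}\,\frac{1-|w|^2}{(1-\bar wz)(z-w)}\,dA(w).
\]
The disks $D(\lambda,1/8)$ centred at the zeros $\Lambda$ of $f$ cover $\Omega$, and
\[
\int_{D(\lambda,1/8)}\frac{dA(w)}{|1-\bar wz|^2\rho(z,w)}\lesssim\frac{(1-|\lambda|^2)^2}{|1-\bar\lambda z|^2}.
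\]
By \eqref{HL}, the integral defining $u$ converges locally uniformly and $|u|\lesssim e^{H_3}H_\Lambda$. Since $\bar\partial u=G$, the function $g=\chi\varphi-bu$ is holomorphic. Finally, $|g-\varphi\one_\Omega|\le|b|(2e^{H_1}+|u|)$.
\end{proof}

\begin{corollary}\label{local}
Let $\Omega$ be the union of the cells of some nonzero $f\in I(F)$. If $g\in N$ and $g=F\cdot\Phi$ on $\Omega$, with $\Phi$ holomorphic and $|\Phi|\preceq1$, then $g\in I(F)$.
\end{corollary}

\begin{proof}
Lemma \ref{glue} gives $G\in N^m$ such that $(G-\Phi)/f$ is holomorphic on $\Omega$. Then $(g-F\cdot G)/f$ is holomorphic on $\D$, so it belongs to $N$.
\end{proof}

The next lemma uses the minimum principle as in the proof of \cite[Theorem 1.2]{HMN}.

\begin{lemma}\label{split}
Let $\{W\}$ be disjoint domains of $\rho$-diameter at most $1/4$. Suppose that all zeros of $q\in N\setminus\{0\}$ lie in $\bigcup W$ and that $|q|\succeq1$ on $\bigcup\partial W$. Then:
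\begin{itemize}
\item[(a)] $|q|\approx1$ outside $\bigcup W$. On each $W$ we have $|q(z)|\approx\prod\rho(z,\lambda)$, the product being over the zeros of $q$ in $W$. These zeros satisfy $\rho(\lambda,\partial W)\succeq1$.
\item[(b)] A Blaschke product formed with at most one zero of $q$ from each $W$ is an NIBP, and it satisfies the hypotheses made on $q$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $q$ is a Blaschke product with $|q|\ge e^{-H}$ on $\bigcup\partial W$. This bound passes to all factors of $q$, and in particular $\rho(\lambda,\partial W)\succeq1$. If $R$ is a finite subproduct, the minimum principle gives $\log|R|+H\ge0$ outside the finitely many $W$ containing its zeros. Hence $|q|\ge e^{-H}$ outside $\bigcup W$. The minimum principle in $W$ gives $e^{-H}\le|q/\prod_{\lambda\in W} b_\lambda|\le1$ there. This proves (a), and (b) follows by applying (a) to the subproduct.
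\end{proof}

Put $M(F,a,\delta)=\sup_{D(a,\delta)}|F|$.

\begin{lemma}\label{small}
Let $P=B_1\cdots B_k$ be a product of NIBPs. Then $M(P,a,\delta)\succeq\delta^k$ for $0<\delta\le1/2$. Given $H_1$, every cell $W$ of $P$ at a high enough level contains at most one zero of each $B_l$, and satisfies $W\subset D(a,e^{-H_1(a)})$ for all $a\in W$.
\end{lemma}

\begin{proof}
Choose $H_0\ge\log8$ so that each $D(a,2e^{-H_0(a)})$ contains at most one zero of each $B_l$. If $\delta\le e^{-H_0(a)}$, some circle $\partial D(a,t)$ with $\delta/2\le t<\delta$ is at distance $\gtrsim\delta$ from the zeros of $P$. By \eqref{vas}, $|P|\succeq\delta^k$ on that circle. The first claim follows, because $M(P,a,\delta)$ increases with $\delta$. For the second take $\delta=e^{-H_0(a)-H_1(a)}$.
\end{proof}

Lemma \ref{small} and Corollary \ref{local} together give the following.

\begin{corollary}\label{disks}
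Suppose that $I(F)$ contains a finite product of NIBPs, and let $g\in N$. If for every $a$ we have $g=F\cdot\Phi_a$ on a disk $D(a,\tau_a)$, with $\tau_a\succeq1$, $\Phi_a$ holomorphic and $|\Phi_a|\preceq1$, then $g\in I(F)$.
\end{corollary}

\section{Proof of Theorem \ref{order}}

\begin{lemma}\label{growth}
Let $F\in N^m$ and $k\ge0$. Then $D_kF\succeq1$ if and only if $M(F,a,\delta)\succeq\delta^k$ for $a\in\D$, $0<\delta\le1/2$.
\end{lemma}

\begin{proof}
Cauchy's estimates give $M(F,a,\delta)\gtrsim\delta^kD_kF(a)$. Conversely, for $\delta\le1/4$ Taylor's formula gives $M(F,a,\delta)\le CD_kF(a)+e^{H_1(a)}\delta^{k+1}$. If $M(F,a,\delta)\ge e^{-H(a)}\delta^k$, take $\delta=e^{-H(a)-H_1(a)}/4$.
\end{proof}

So all five conditions are unchanged when $F$ is divided by an invertible function, and we assume $|F|\le1$ in this section. The implications (a)$\Lra$(b) and (e)$\Lra$(b) are trivial, and (b)$\Lra$(c) follows from Lemmas \ref{small} and \ref{growth}.

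\medskip
(c)$\Lra$(a). Common zeros are allowed here. For each $a$ there is $i=i(a)$ with $\eta:=\max_{j\le k}|[f_i]_j(a)|\succeq1$. Let $T$ be the Taylor polynomial of $f_i$ of degree $k$ in the local coordinate, and let $\delta=c\eta$, with $c>0$ small. Choose $t\in[\delta/2,\delta]$ such that the circle $|\zeta|=t$ is at distance $\gtrsim\delta$ from the roots of $T$. On this circle
\[
|T|\gtrsim\max_{|\zeta|\le\delta}|T|\ge\eta\delta^k,\qquad|f_i-T|\le2\delta^{k+1}=2c\eta\delta^k.
\]
For a suitable $c=c(k)\le1/8$, Rouch\'e's theorem shows that $f_i$ has at most $k$ zeros in $\Delta_a=D(a,t)$, and $|f_i|\succeq1$ on $\partial\Delta_a$. By the minimum principle,
\begin{equation}\label{weier}
|f_i(z)|\succeq\prod_{\lambda\in\Delta_a,\ f_i(\lambda)=0}\rho(z,\lambda),\qquad z\in\overline{\Delta_a}.
\end{equation}

Choose $H$ such that $G=E_HF$ satisfies $|G|>1$ on every $\partial\Delta_a$. In each component $W$ of $\{|G|<1\}$ fix a point $a$. Then $W\subset\Delta_a$, and we put $i(W)=i(a)$. Let $Z_W$ consist of the zeros of $f_{i(W)}$ in $W$ at which $|G|\le1/2$. Let $P_i$ be the Blaschke product with zeros $\bigcup_{i(W)=i}Z_W$, and let $P=P_1\cdots P_m$. Note that two points at which the values of $|G|$ differ by at least $1/4$ are at distance $\succeq1$.

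Let $z\in\partial W$ and $i=i(W)$. Dividing \eqref{weier} by the factors corresponding to points that are not zeros of $P_i$, we get
\[
|P_i(z)|\succeq\prod_{\lambda\in\Delta_a,\ P_i(\lambda)=0}\rho(z,\lambda)\succeq1,
\]
because $|G(z)|=1$ and $|G(\lambda)|\le1/2$. By Lemma \ref{split}(a), $|P_i|\succeq1$ outside the components with $i(W)=i$. Thus $|P|\succeq1$ on every $\partial W$, and by Lemma \ref{split}(b) $P$ is a product of $k$ NIBPs.

Let $g_i=f_i/P_i$. Where $|G|\ge1/4$ we have $\sum|g_i|\ge|F|\succeq1$. If $z\in W$ and $|G(z)|<1/4$, a disk about $z$ of radius $\succeq1$ lies in $W\cap\{|G|<1/2\}$. The zeros of $f_{i(W)}$ in that disk belong to $Z_W$, so \eqref{weier} gives $|g_{i(W)}(z)|\succeq1$. By the corona theorem, $\sum g_ih_i=1$ for some $h_i\in N$. Hence $P=\sum(P/P_i)f_ih_i\in I(F)$.

\medskip
(a)$\Lra$(d). Let $P\in I(F)$ be a product of $k$ NIBPs, with cells as in Lemma \ref{small}. If $a_1,\dots,a_d$, $d\le k$, are the zeros of $P$ in the cell $W$, let $X_W$ be the span of $1,b_{a_1},\dots,b_{a_1}\cdots b_{a_{d-1}}$, normed by $\sup_W|\varphi|/|F|$. Take an Auerbach basis $\varphi_1,\dots,\varphi_d$ of $X_W$, that is, one whose elements and coordinate functionals have norm $1$. Put $\varphi_j=0$ for $d<j\le k$. This defines $k$ functions on the union $\Omega$ of the cells. Lemma \ref{glue} gives $g_j\in N$ with $|g_j-\varphi_j\one_\Omega|\preceq|P|$, so $g_j\in J(F)$.

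Let $g\in J(F)$. Successive divisions with remainder by $b_{a_1},\dots,b_{a_d}$ give $g=R+hP$ on $W$, with $R\in X_W$. Here $|h|\preceq1$, by the maximum principle and Lemma \ref{split}(a). Hence $|R|\preceq|F|$ on $W$, and the coordinates of $R$ are $\preceq1$. By Corollary \ref{local}, $g\in I(P,g_1,\dots,g_k)$.

\medskip
The implication (a)$\Lra$(e) is the combination of Propositions \ref{factor} and \ref{product} below.

\begin{proposition}\label{factor}
If $I(F)$ contains a product $P$ of $k$ NIBPs, there are NIBPs $B_l$ and functions $C_l\in N$ such that $|F|\approx\prod_{l=1}^k(|B_l|+|C_l|)$ on $\D$.
\end{proposition}

\begin{proof}
Take cells of $P$ as in Lemma \ref{small}, at level $H$, with union $\Omega$. Let $E$ be invertible with $\sum|f_i/E|\le e^{-H}/2$, and put $\tilde F=(P,F/E)$. Then $|\tilde F|\approx|F|$. Fix a finite set $T\subset[0,1]$ with more than $m(m+1)k(k+1)$ points, and let
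\[
v_t=(1,t,\dots,t^m),\qquad q_t=\tilde F\cdot v_t,\qquad t\in T.
\]
Any $m+1$ of the $v_t$ form a basis of $\C^{m+1}$. So for each $x\in\C^{m+1}$ we have $|x\cdot v_t|\gtrsim|x|$ for all but at most $m$ values of $t$. Fix also $T_0\subset T$ with $m+1$ points.

Outside $\Omega$ we have $|q_t-P|\le|P|/2$. Therefore $q_t$ has no zeros there, and in each cell $W$ it has the same number $d\le k$ of zeros as $P$. Lemma \ref{split} applies to each $q_t$ and to $\prod_tq_t$.

Fix $W$, and let $Z$ be the set of zeros in $W$ of the functions $q_t$, $t\in T_0$. For $w\in Z$ and $0\le s\le1$ put
\[
\sigma_t(w,s)=\sum_{j\le k}|[q_t]_j(w)|s^j,\qquad
\pi_t(w,s)=\prod_{\lambda\in W,\ q_t(\lambda)=0}\bigl(s+\rho(w,\lambda)\bigr).
\]
We claim that $\sigma_t\approx\pi_t$. By Lemma \ref{split}(a), in the local coordinate at $w$ we have $q_t=pu$, where $p=\prod(\zeta-b_w(\lambda))$ and $|u|\approx1$ on a disk of radius $\succeq1$. The Taylor coefficients of $u$ and $1/u$ up to order $k$ are then $\preceq1$. So $\sigma_t$ is $\approx$ to the same sum for $p$, which is $\asymp\max_{|\zeta|\le s}|p|\asymp\pi_t$.

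There are at most $(m+1)k(k+1)$ vectors $x=[\tilde F]_j(w)$ with $w\in Z$ and $j\le k$. Hence some $t^*=t^*(W)\in T$ satisfies $|x\cdot v_{t^*}|\gtrsim|x|$ for all of them. Then $\sigma_{t^*}\asymp\sum_{t\in T_0}\sigma_t$, and so $\pi_{t^*}\approx\sum_{t\in T_0}\pi_t$.

Given $z\in W$, let $w$ be a nearest point of $Z$ and $s=\rho(z,w)$. The triangle inequality gives, for every $\lambda$,
\[
\rho(z,\lambda)+\rho(\lambda,Z)\asymp s+\rho(w,\lambda).
\]
Let $a_1,\dots,a_d$ be the zeros of $q_{t^*}$ in $W$, and let $r_l=\rho(a_l,Z)$. We obtain
\[
|F(z)|\approx\sum_{t\in T_0}|q_t(z)|\approx\sum_{t\in T_0}\pi_t(w,s)\approx\pi_{t^*}(w,s)\asymp\prod_{l=1}^d\bigl(\rho(z,a_l)+r_l\bigr).
\]

Let $B_l$ be the Blaschke product formed with the points $a_l$ of all cells with $d\ge l$. It is an NIBP by Lemma \ref{split}(b). Choose $C_l\in N$ with $C_l(a_l)=r_l$ at all these points. Then $|B_l|+|C_l|\approx\rho(z,a_l)+r_l$ on those cells, and $|B_l|+|C_l|\approx1$ elsewhere. Since $|F|\approx1$ outside $\Omega$, the proof is complete.
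\end{proof}

Let now $B_l$ be NIBPs and $C_l\in N$, $1\le l\le k$, with no common zeros in any pair $(B_l,C_l)$. We describe a \emph{local model} for these pairs. Take $H_0$ as in the proof of Lemma \ref{small}, and fix $a$. If $B_l$ has a zero $\lambda$ in $D(a,2e^{-H_0(a)})$, put $\alpha_l=b_a(\lambda)$ and $r_l=\min(1,|C_l(\lambda)|)$. Otherwise put $\alpha_l=0$ and $r_l=1$.

On the disk $|\zeta|\le e^{-H_0(a)}$, \eqref{vas} shows that $|B_l|\approx|\zeta-\alpha_l|$ in the first case and $|B_l|\approx1$ in the second. In the first case we also have $|C_l-C_l(\lambda)|\preceq|\zeta-\alpha_l|$. Hence on this disk each of the pairs $(B_l,C_l)$ and $(\zeta-\alpha_l,r_l)$ is obtained from the other by a holomorphic matrix of norm $\preceq1$. In particular,
\begin{equation}\label{model}
\prod_{l=1}^k(|B_l|+|C_l|)\approx\prod_{l=1}^k(|\zeta-\alpha_l|+r_l),\qquad|\zeta|\le e^{-H_0(a)}.
\end{equation}
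We write $s_l=|\alpha_l|+r_l$, and $w_S(\zeta)=\prod_{l\in S}(|\zeta-\alpha_l|+r_l)$ for $S\subset\{1,\dots,k\}$.

\begin{lemma}\label{lagrange}
Suppose that $s_l\le\delta/2$ for $l\in S$. There are points $\zeta_j$, $j\in S\cup\{0\}$, with $|\zeta_j|<\delta$ and $|\zeta_l-\alpha_l|\le r_l$ for $l\in S$, such that the polynomials
\[
p_0=\prod_{l\in S}(\zeta-\zeta_l),\qquad p_j=r_j\prod_{l\in S\setminus\{j\}}(\zeta-\zeta_l),\quad j\in S,
\]
satisfy $|p_j|\lesssim w_S$ and $|p_j(\zeta_j)|\gtrsim w_S(\zeta_j)$ for $j\in S\cup\{0\}$. If $g$ is holomorphic and $|g|\le w_S$ on $|\zeta|\le\delta$, then $g=\sum h_jp_j$ there, with $h_j$ holomorphic and $|h_j|\lesssim1$.
\end{lemma}

\begin{proof}
Going through $S$ in order of increasing $r_j$, choose $\zeta_j$ with $|\zeta_j-\alpha_j|\le r_j$ at distance at least $r_j/k$ from the points already chosen. This is possible by comparing areas. Then $|\zeta_j-\zeta_l|\ge\max(r_j,r_l)/k$ for $j\ne l$, and $|\zeta-\zeta_l|+r_l\asymp|\zeta-\alpha_l|+r_l$. Moreover $|p_0|\asymp w_S$ for $3\delta/4\le|\zeta|\le\delta$. With $\zeta_0=3\delta/4$, the estimates on the $p_j$ follow.

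Take $h_j=g(\zeta_j)/p_j(\zeta_j)$ for $j\in S$. Then $h_0=(g-\sum_{j\in S}h_jp_j)/p_0$ is holomorphic, and $|h_0|\lesssim1$ on $|\zeta|=\delta$, hence also inside.
\end{proof}

\begin{proposition}\label{product}
For pairs $(B_l,C_l)$ as above,
\[
I(B_1,C_1)\cdots I(B_k,C_k)=\Bigl\{g\in N:\ |g|\preceq\prod_{l=1}^k(|B_l|+|C_l|)\Bigr\}.
\]
\end{proposition}

\begin{proof}
One inclusion is clear. Let $g$ belong to the right-hand side and fix $a$. For one of the values $\delta=8^{-i}e^{-H_0(a)}$, $0\le i\le k$, no $s_l$ lies in $(\delta/2,4\delta)$. Let $S=\{l:s_l\le\delta/2\}$.

On $|\zeta|\le\delta$ we have $|g|\preceq w_S$, so $g=\sum h_jp_j$ with $|h_j|\preceq1$. Each $p_j$ is a combination, with bounded coefficients, of products of one member from each pair $(\zeta-\alpha_l,r_l)$, $l\in S$. For $l\notin S$, one member of the pair has modulus at least $\delta\succeq1$ throughout the disk. By the local model, $g$ is therefore a combination on $D(a,\delta)$ of the $2^k$ generators of the left-hand side, with holomorphic coefficients $\preceq1$. One of these generators is $B_1\cdots B_k$, so Corollary \ref{disks} applies.
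\end{proof}

\section{The number of generators}

In this section we prove (d)$\Lra$(c). The open mapping theorem is not available in $N$, and the following lemma takes its place.

\begin{lemma}\label{uniform}
Let $F\in N^m$ have no common zeros and satisfy $I(F)=J(F)$. Consider the cells $W$ of a nonzero $f\in I(F)$. Every holomorphic $\varphi$ on $W$ with $|\varphi|\le|F|$ can be written as $\varphi=F\cdot\Phi$, with $\Phi$ holomorphic on $W$ and $|\Phi|\preceq1$ uniformly in $W$ and $\varphi$.
\end{lemma}

\begin{proof}
Let $M_W=\sup_\varphi\inf_\Phi\sup_W|\Phi|$. This is finite, because $F\cdot\Phi=1$ has a holomorphic solution on $\D$. On each cell choose a $\varphi$ for which the infimum exceeds $M_W/2$. Lemma \ref{glue} gives $g\in N$ with $|g-\varphi\one_\Omega|\preceq|f|$. Then $g\in J(F)=I(F)$. Write $g=F\cdot G$ and $f=F\cdot G_0$, with $G,G_0\in N^m$. On every cell,
\[
\varphi=F\cdot\Bigl(G-\frac{g-\varphi}{f}\,G_0\Bigr),
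\]
and hence $M_W\preceq1$.
\end{proof}

The main step exploits the fact that the maximal minors of a matrix of relations among the $f_i$ are proportional to $F$, as in the Hilbert--Burch theorem.

\begin{lemma}\label{minors}
Let $F:\D\to\C^{k+1}\setminus\{0\}$ be holomorphic, let $W\subset\D$ be a domain and let $K\ge1$. Suppose that every holomorphic $\varphi$ on $W$ with $|\varphi|\le|F|$ equals $F\cdot\Phi$ for a holomorphic $\Phi$ with $|\Phi|\le K$. If $a\in W$, $0<r\le1/2$ and $M(F,a,r)\le2|F(a)|$, there is a holomorphic $h$ on $W$ with
\[
|h(a)|\,|F(a)|=1,\qquad|h|\,|F|\le(7K/r)^k\quad\text{on }W.
\]
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_k$ be an orthonormal basis of $\{v:F(a)\cdot v=0\}$, and put $\varphi_i=F\cdot v_i/b_a$. If $\rho(z,a)\le r/6$, Schwarz's lemma gives $|\varphi_i(z)|\le2|F(a)|/r$ and $|F(z)-F(a)|\le|F(a)|/2$. It follows that $|\varphi_i|\le6|F|/r$ on all of $\D$. So $\varphi_i=F\cdot\Phi_i$ on $W$, with $|\Phi_i|\le6K/r$.

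The vectors $y_i=v_i-b_a\Phi_i$ satisfy $F\cdot y_i=0$ and $|y_i|\le7K/r$. Let $Y$ be the vector of signed maximal minors of the matrix with columns $y_1,\dots,y_k$. At each point, either $Y=0$, or $Y$ and $F$ annihilate the same hyperplane. Thus $Y=hF$, and $h$ is holomorphic because $F$ does not vanish. Finally $|Y(a)|=1$, and $|Y|\le(7K/r)^k$ by Hadamard's inequality.
\end{proof}

\begin{lemma}\label{doubling}
Let $F:\D\to\C^m\setminus\{0\}$ be holomorphic, $a\in\D$, $k\ge1$ and $c>0$. Suppose that for $z\in D(a,1/2)$ and $0<r\le1/2$,
\begin{equation}\label{flat}
M(F,z,r)\le2|F(z)|\quad\Lra\quad|F(z)|\ge cr^k.
\end{equation}
Then $M(F,a,\delta)\ge\frac c2(\delta/2k)^k$ for $0<\delta\le1/2$.
\end{lemma}

\begin{proof}
Suppose not. For $z\in D(a,\delta)$ put $r(z)=(2|F(z)|/c)^{1/k}<\delta/2k$. By \eqref{flat}, there is $z'\in D(z,r(z))$ with $|F(z')|>2|F(z)|$. Starting from $z_0=a$, define $z_{j+1}=z_j'$. If $z_0,\dots,z_j\in D(a,\delta)$, then
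\[
\rho(a,z_{j+1})\le\sum_{i\le j}r(z_i)\le\frac{r(z_j)}{1-2^{-1/k}}\le2k\,r(z_j)<\delta.
\]
So the whole sequence stays in $D(a,\delta)$, while $|F(z_j)|\ge2^j|F(a)|\to\infty$. This is impossible.
\end{proof}

\begin{proof}[Proof of {\rm(d)$\Lra$(c)} in Theorem \ref{order}]
Let $J(F)=I(G)$ with $G\in N^{k+1}$. Then $|G|\approx|F|$, so $G$ has no common zeros and $I(G)=J(G)$. Take the cells of a nonzero $f\in I(G)$. Outside the cells, and in particular on their boundaries, $|G|\succeq|f|\succeq1$.

Suppose that $z$ lies in a cell $W$ and that $M(G,z,r)\le2|G(z)|$. By Lemma \ref{uniform} we can apply Lemma \ref{minors} with $K\preceq1$. The maximum principle for $h$ in $W$ then gives $1/|G(z)|\preceq r^{-k}$. Hence $G$ satisfies \eqref{flat} with $c=e^{-H(a)}$, for some $H$ and all $a$. By Lemma \ref{doubling}, $M(F,a,\delta)\approx M(G,a,\delta)\succeq\delta^k$, and Lemma \ref{growth} gives (c).
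\end{proof}

\begin{proof}[Proof of Theorem \ref{hinf}]
The ideal $J_{H^\infty}(F)$ is a Banach space with norm $\sup|\varphi|/|F|$. By the open mapping theorem, the hypothesis of Lemma \ref{minors} holds with $W=\D$, $k=m-1$ and some $K$.

The function $h$ obtained there has all products $hf_i$ bounded. Write $h=h_1/\Theta$, where $h_1$ is in the Smirnov class and $\Theta$ is inner and coprime to the inner factor of $h_1$. Then $\Theta$ divides every $f_i$, so it is constant. The boundary values of $h$ are at most $Cr^{-k}$ in modulus, with $C$ independent of $a$ and $r$, and hence so is $h(a)$. Thus \eqref{flat} holds on $\D$ with a fixed $c$. We conclude by Lemma \ref{doubling} and the proof of Lemma \ref{growth}, with constant $H$ and $H_1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $k=m-1$. If $I(F)=J(F)$, then $J(F)$ has $k+1$ generators, and Theorem \ref{order}(e) gives (b). If (b) holds, then $|F|\approx\prod(|B_l|+|C_l|)$, and Proposition \ref{product} gives (a).

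Each of (a) and (c) implies $D_kF\succeq1$: the first by Theorem \ref{order}, the second by its case $n=m$. So in proving their equivalence we may assume this. Then $I(F)$ contains a product $P$ of $k$ NIBPs, and by Proposition \ref{factor} and \eqref{model},
\begin{equation}\label{modelF}
|F|\approx\prod_{l=1}^k(|\zeta-\alpha_l|+r_l),\qquad|\zeta|\le e^{-H_0(a)},
\end{equation}
in the local coordinate at any $a$. We number the factors so that $s_1\le\dots\le s_k$.

\medskip
(a)$\Lra$(c). The function $H$ is chosen last, and the majorants implicit in $\preceq$ do not depend on it. The case $n=m$ is vacuous for large $H$. Let $n\le k$, $\eta=D_{n-1}F(a)<e^{-H(a)}$ and $\delta=\eta^{1/m^2}$.

Fix cells of $P$ as in Lemma \ref{small}, with $H_1=H_0$. Since $|P(a)|\preceq\eta$, for large $H$ there is a cell $W$ with
\[
D(a,\tau)\subset W\subset D(a,e^{-H_0(a)}),\qquad\tau\succeq1,\qquad\delta\le\tau/2.
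\]
With $\varepsilon=\eta^{1/n}$, \eqref{modelF} and Taylor's formula give
\[
\varepsilon^{n-1}s_n^{m-n}\le\prod_{l=1}^k(\varepsilon+s_l)\preceq M(F,a,\varepsilon)\preceq\eta+\varepsilon^n=2\varepsilon^n.
\]
Hence $s_n\preceq\eta^{1/(n(m-n))}\le\delta^4$, and $s_n\le\delta/2$ for large $H$.

Apply Lemma \ref{lagrange} with $S=\{1,\dots,n\}$, and let $z_j\in D(a,\delta)$ correspond to $\zeta_j$. For $l>n$ let $y_{jl}$ be whichever of $\zeta-\alpha_l$ and $r_l$ has the larger modulus at $\zeta_j$. Put $\varphi_j=p_j\prod_{l>n}y_{jl}$. Then $|\varphi_j|\preceq|F|$ on $W$ and $|\varphi_j(z_j)|\succeq|F(z_j)|$. Also $\varphi_j(z_i)=0$ when $i\ge1$ and $i\ne j$. So the matrix
\[
A=\bigl(\varphi_j(z_i)/|F(z_i)|\bigr)_{0\le i,j\le n}
\]
is triangular, with entries $\preceq1$ and $|\det A|\succeq1$.

By Lemma \ref{uniform}, $\varphi_j=F\cdot\Phi_j$ on $W$ with $|\Phi_j|\preceq1$. If $e_i=F(z_i)/|F(z_i)|$, then $A_{ij}=e_i\cdot\Phi_j(z_i)$, and $|A_{ij}-e_i\cdot\Phi_j(a)|\preceq\delta$. For large $H$ it follows that
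\[
\tfrac12|\det A|\le\bigl|\det(e_i\cdot\Phi_j(a))\bigr|\le|e_0\wedge\dots\wedge e_n|\prod_j|\Phi_j(a)|.
\]
Thus $|e_0\wedge\dots\wedge e_n|\succeq1$, which gives (c) once $H$ is large enough.

\medskip
(c)$\Lra$(a). Let $g\in J(F)$. Choose $H_1\ge1$ larger than $H_0$, than the function $H$ in (c), and than the majorants in \eqref{modelF} and in $|g|\preceq|F|$. Below, $C$ denotes constants depending only on $m$, and $L=L(m)$ is chosen large compared with them.

Fix $a$. For one of the values $t=\exp(-L^iH_1(a))$, $0\le i\le k$, no $s_l$ lies in $(t^L,t]$. Note that $t\succeq1$. Let $S=\{l:s_l\le t^L\}$ and $n=\#S$. By \eqref{modelF},
\[
t^Cw_S\le|F|\le t^{-C}w_S,\qquad|\zeta|\le t/2.
\]
Let $p=(p_0,\dots,p_n)$ be given by Lemma \ref{lagrange} with $\delta=t/2$. On this disk $F=Ap$ and $g=h\cdot p$, where $A$ is a holomorphic $m\times(n+1)$ matrix and $h$ is a holomorphic vector, both of norm at most $t^{-C}$. Also $|p|\le t^{-C}|F|$.

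We claim that some minor of $A(0)$ of size $n+1$ has modulus at least $t^C$. If $n=0$ this is clear, since $A=F$. Let $n\ge1$. On $|\zeta|\le t^L$ we have $|F|\le t^{nL-C}$, so Cauchy's estimates give $D_{n-1}F(a)\le t^{L-C}<e^{-H(a)}$. By (c) there are points $z_j$, with local coordinates $|\xi_j|\le t^{(L-C)/m^2}$, at which the unit vectors $e_j=F(z_j)/|F(z_j)|$ satisfy $|e_0\wedge\dots\wedge e_n|\ge t$. Now $e_j=A(\xi_j)x_j$ with $|x_j|\le t^{-C}$, and $\|A(\xi_j)-A(0)\|\le t^{-C}|\xi_j|$. For large $L$ this yields
\[
|A(0)x_0\wedge\dots\wedge A(0)x_n|\ge t/2,
\]
and the claim follows.

That minor stays at least $t^C/2$ in modulus on a disk $|\zeta|\le t^{C'}$, where $C'=C'(m)$. By Cramer's rule, $p=A'F$ there for a holomorphic matrix $A'$ with $\|A'\|\le t^{-C}$. Hence $g=F\cdot\Phi_a$ on $D(a,t^{C'})$ with $|\Phi_a|\le t^{-C}$, and Corollary \ref{disks} gives $g\in I(F)$.\qed

\medskip
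To see that $m-1$ is optimal, let $B$ have zeros $\lambda_j=1-2^{-j}$, and let $C\in H^\infty$ satisfy $C(\lambda_j)=\delta_j:=\exp(-4^j)$. For $F=(B^k,B^{k-1}C,\dots,C^k)$ we have $I(F)=I(B,C)^k=J(F)$, and $M(F,\lambda_j,\delta_j)\preceq\delta_j^k$. Every $H$ satisfies $H(\lambda_j)\le2^{j+1}H(0)$. So by Lemma \ref{growth} the estimate $D_{k-1}F\succeq1$ fails, and $I(F)$ contains no product of $m-2$ NIBPs.

\section{Two problems of Hartmann, Massaneda and Nicolau}

\subsection{The stable rank of the Nevanlinna class}

A tuple is \emph{unimodular} if it generates $N$. The stable rank is at most $2$ if for every unimodular $(f_1,f_2,f_3)$ there are $y_1,y_2\in N$ such that $(f_1+y_1f_3,f_2+y_2f_3)$ is unimodular. Since it is at least $2$ by \cite[Proposition 5.1]{HMN}, only this property has to be proved.

\begin{proof}[Proof of Theorem \ref{rank}]
If $f_1=0$, take $y_1=1$ and $y_2=0$. Otherwise we may assume that $|f_i|\le1$ and $\sum|f_i|\ge e^{-H_0}$. Let $\Omega$ be the union of the cells of $f_1$ at some level. By Lemma \ref{glue} applied to $f_1^3$, there is $H_2$ such that for every locally constant $c$ on $\Omega$ with $|c|\le1$, some $x\in N$ satisfies
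\begin{equation}\label{cube}
|x-c\one_\Omega|\le e^{H_2}|f_1|^3.
\end{equation}
Let $H_3=H_2+3H_0+C$, with $C$ a large absolute constant. Put $u=e^{-H_3}$, $h=f_3/E_{H_3}$ and $X=\{|f_1|+|f_2|<8u\}$. Then $|h|\le u$ on $\D$, and $|h|\ge e^{-H_0}u/2$ on $X$.

Let $W$ be a cell meeting $X$, and let $\mu=\inf_{W\cap X}|h|$. Harnack's inequality holds in $W$ with constant $9/7$, so $\mu^2\ge e^{-3H_0}u^3/4$ at every point of $W$. Put $\sigma=c_0\mu^2$, and take a maximal $\sigma$-separated subset of $W\cap X$. It has $\lesssim\sigma^{-2}$ points. At each of them, the set of $(c_1,c_2)\in\overline\D^2$ for which $|f_1+c_1h|+|f_2+c_2h|<9\sigma$ has volume $\lesssim(\sigma/\mu)^4$. The total volume is $\lesssim c_0^2$, so for a small absolute $c_0$ some $(c_1,c_2)$ avoids all these sets. By Schwarz's lemma each $f_i+c_ih$ is $4$-Lipschitz with respect to $\rho$. Therefore
\[
|f_1+c_1h|+|f_2+c_2h|\ge\sigma\ge c_0e^{-3H_0}u^3/4\quad\text{on }W\cap X.
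\]
On the other cells put $c_1=c_2=0$.

Let $x_i$ correspond to $c_i$ as in \eqref{cube}, and put $g_i=f_i+x_ih$. Recall that $e^{H_2}u=e^{-3H_0-C}$. For large $C$ we obtain:
\begin{itemize}
\item on $W\cap X$, \ $|g_1|+|g_2|\ge\sigma-2e^{H_2}(8u)^3u\ge\sigma/2$;
\item on $\Omega\setminus X$, \ $|g_1|+|g_2|\ge(|f_1|+|f_2|)/2-2u\ge2u$;
\item outside $\Omega$, \ $|g_1|\ge|f_1|/2$.
\end{itemize}
Thus $|g_1|+|g_2|\succeq1$ on $\D$. By the corona theorem, $y_i=x_i/E_{H_3}$ have the required property.
\end{proof}

\subsection{The $f^2$ problem}

By Corollary \ref{local} it suffices to solve the problem on each cell. There we use the Koszul complex, as in H\"ormander's work \cite{Ho}. The counterexample is a variant of that of Rao \cite{Rao}.

\begin{proof}[Proof of Theorem \ref{square}]
Suppose that $\psi(s)\le C(1+\sqrt s)$. Since $C\sqrt s\le\varepsilon s+C^2/(4\varepsilon)$, \eqref{psi} gives
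\begin{equation}\label{eps}
|g|\preceq e^{C^2/(4\varepsilon)}|F|^{2-\varepsilon},\qquad\text{uniformly for }0<\varepsilon\le1.
\end{equation}
This estimate survives division of $g$ and $F$ by an invertible function, or by the Blaschke product of the common zeros of $F$. So we assume that $0<|F|\le1$ and $f_1\not\equiv0$.

Let $W$ be a cell of $f_1$ and $a\in W$. We work in the local coordinate at $a$, on $U=\{|\zeta|<1/2\}$. Let $n=n(a)+1$, with $n(a)$ as in Lemma \ref{circles} for $f_1$, and let $\varepsilon=1/(2n)$. Then \eqref{eps} gives $|g|\preceq|F|^{2-\varepsilon}$ on $U$. By Lemma \ref{circles} and the inequality between arithmetic and geometric means,
\[
\int_U|F|^{-2\varepsilon}dA\preceq\int_U\frac1n\Bigl(1+\sum_{\lambda\in D(a,3/4)}\frac1{\rho(z,\lambda)}\Bigr)dA\lesssim1,
\]
where $\lambda$ runs over zeros of $f_1$. The same lemma gives a point with $|\zeta|\le1/8$ at which $|F|\succeq1$. The Riesz representation of the nonpositive subharmonic function $\log|F|$ at this point yields $\int_U\Delta\log|F|\,dA\preceq1$.

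Put $\omega_{ij}=g\,\overline{(f_if_j'-f_jf_i')}/|F|^4$. Since
\[
\Delta\log|F|=2|F|^{-4}\sum_{i<j}|f_if_j'-f_jf_i'|^2,
\]
we have $|\omega_{ij}|\preceq|F|^{-\varepsilon}(\Delta\log|F|)^{1/2}$. By the Cauchy--Schwarz inequality, $\|\omega_{ij}\|_{L^1(U)}\preceq1$. The Cauchy transforms $u_{ij}$ of $\omega_{ij}\one_U$ satisfy $\bar\partial u_{ij}=\omega_{ij}$ on $U$, $u_{ij}=-u_{ji}$ and $\|u_{ij}\|_{L^1(U)}\preceq1$. As $\bar\partial(g\bar f_i/|F|^2)=-\sum_j\omega_{ij}f_j$, the functions
\[
\Phi_i=\frac{g\bar f_i}{|F|^2}+\sum_ju_{ij}f_j
\]
are holomorphic on $U$, and $F\cdot\Phi=g$. Their $L^1(U)$ norms are $\preceq1$, so $|\Phi|\preceq1$ on $W\subset D(a,1/8)$. Corollary \ref{local} gives $g\in I(F)$.

Conversely, suppose that $\limsup_{s\to\infty}\psi(s)/\sqrt s=\infty$. Choose increasing integers $n_j\ge2\cdot4^j$ with $\psi(n_j^2/2)\ge4^jn_j$. Let $B$ be the Blaschke product with a zero of multiplicity $n_j$ at $\lambda_j=1-2^{-j}/n_j$. These points are at mutual distance at least $1/3$, so each cell $W_j$ of $B$ contains exactly one of them.

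Put $c_j=\exp(4^jn_j-n_j^2-n_j)\le1$. Lemma \ref{glue}, applied to $B$ and to $B^2$, gives $Q,g\in N$ with
\[
|Q-e^{-n_j^2}|\preceq|B|,\qquad|g-c_jb_{\lambda_j}^{n_j-1}|\preceq|B|^2\qquad\text{on }W_j.
\]
On $W_j$ write $n=n_j$ and $\max(\rho(z,\lambda_j)^n,e^{-n^2})=e^{-s}$, where $0\le s\le n^2$. By Lemma \ref{split}(a), $|(B,Q)|\approx e^{-s}$. Divide $(B,Q)$ by an invertible function to obtain $F$ with $|F|\le e^{-s}\preceq|F|$ on every $W_j$. Now
\[
c_j\rho(z,\lambda_j)^{n-1}\le e^{-2s}\exp\bigl(4^jn-(1+1/n)(n^2-s)\bigr).
\]
The last exponent is at most $0$ if $s\le n^2/2$, and at most $4^jn\le\psi(s)$ otherwise. Hence \eqref{psi} holds on the cells. It also holds outside them, where $|F|\approx1$.

If $g=Bg_1+Qg_2$ with $g_1,g_2\in N$, then $[g_2]_{n-1}(\lambda_j)=c_je^{n^2}=\exp((4^j-1)n)$. On the other hand, if $|g_2|\le e^H$, then Cauchy's estimate and Harnack's inequality bound this coefficient by
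\[
2^ne^{3H(\lambda_j)}\le2^n\exp\bigl(6H(0)2^jn\bigr).
\]
This is impossible for large $j$, so $g\notin I(F)$.
\end{proof}

\end{document}
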